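\documentclass[aps,prl,reprint,amsmath,amssymb,floatfix]{revtex4-1}

\newcommand{\dis}[1]{\begin{equation}\begin{split}#1\end{split}\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\tev}{\,\textrm{TeV}}
\newcommand{\gev}{\,\textrm{GeV}}
\newcommand{\mst}{\widetilde{m}_t}

\begin{document}

\title{Double-zero focus point of the Higgs mass parameter\\
from a locked mixed mediation of SUSY breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We combine gravity mediation of supersymmetry breaking with loop effects
generated at the grand unification scale, in such a way that the soft Higgs
mass parameter $m_{h_u}^2$ is a perfect square at its focus point. At one loop
it is independent of the gaugino mass and has a double zero in the top Yukawa
coupling, while the stop mixing remains a free parameter. A superpotential
constraint locks the focus point to the gravitino mass. With one-loop running
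and thresholds, the fine-tuning measures for all continuous parameters,
including the gauge and Yukawa couplings, are below $90$ for a $3.6\tev$ gluino
and $2.3\tev$ stops with nearly maximal mixing. A sum rule shows that the
largest such measure is about $10^3$ or more in the minimal mixed mediation,
which has a $1.7\tev$ gluino. In TeV scale mirage mediation it is $1.7$ times
ours, at the same Higgs boson mass and in the same approximation.
\end{abstract}

\maketitle

The Higgs boson mass and the searches at the Large Hadron Collider (LHC) have
pushed the stops and the gluino of the minimal supersymmetric standard model
(MSSM) far above the electroweak scale. If supersymmetry (SUSY) is to explain
that scale, it must be insensitive to these heavy particles. For moderately
large $\tan\beta$, the $Z$ boson mass is fixed by the soft Higgs mass and the
Higgsino mass $\mu$ \cite{primer},
\dis{ \label{mZ}
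\frac12 m_Z^2\approx -m_{h_u}^2-|\mu|^2 .
}
The renormalization group (RG) slope
$\beta_h\equiv dm_{h_u}^2/dt$, with $t\equiv\log Q$, is given by
\dis{ \label{slope}
16\pi^2\beta_h={}&6y_t^2\left(m_{q_3}^2+m_{u_3^c}^2+m_{h_u}^2+A_t^2\right)
\\
&-6g_2^2M_2^2-\frac65 g_1^2M_1^2 .
}
We have dropped the hypercharge trace ${\rm Tr}(Ym^2)$, which vanishes in the
models compared below. The stop terms in \eq{slope} cannot be small, because the
radiative part of the Higgs boson mass squared is proportional to
\dis{ \label{mh}
\log\frac{\mst^2}{m_t^2}+x-\frac{x^2}{12} ,\qquad
x\equiv\frac{A_t^2}{\mst^2} ,
}
where $\mst^2\equiv(m_{q_3}^2+m_{u_3^c}^2)/2$. We quantify the resulting
``little hierarchy problem'' by the measures
$\Delta_p\equiv\partial\log m_Z^2/\partial\log p$ \cite{FT}. We keep their
signs, and $p$ always denotes the square of a mass or of a coupling.

In the ``focus point (FP) scenario'' \cite{FMM}, correlated soft terms at the
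grand unified theory (GUT) scale $M_G$ make $m_{h_u}^2$ cross zero at a fixed low
scale, whatever their overall size. It has been extended to large $A$-terms
\cite{FS} and to general gaugino masses \cite{genFP}. In the ``minimal mixed
mediation,'' Kyae \cite{Kyae} added gauge mediation of strength
$\Lambda_G\equiv F_S/(16\pi^2S)=0.36\,m_0$ to the minimal gravity mediation with
scalar mass $m_0$. The FP then moves to a stop mass of $3$-$4\tev$, and the
measures for $m_0^2$ and $A_t$ fall below $100$. However, the predicted gluino
mass is $1.7\tev$, and at most $2.2\tev$ in the wider analysis of
Ref.~\cite{KK}. The LHC limit for a light neutralino is now about $2.3\tev$
\cite{ATLAS}. Moreover, the location of the FP depends on the number $0.36$ and
on the dimensionless couplings.

These couplings are often left out of the measure, although the original FP is
known to be very sensitive to $y_t$ \cite{RS}. Let us first show that such a
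sensitivity is a general property. The one-loop RG equations of the MSSM are
invariant under
\dis{ \label{scaling}
g_a^2\to\lambda g_a^2 ,\quad y^2\to\lambda y^2 ,\quad
t-t_G\to(t-t_G)/\lambda ,
}
with the soft parameters unchanged. Here $t_G=\log M_G$, and $y$ stands for all
the Yukawa couplings. Differentiating a solution at $\lambda=1$, with the
boundary values of the soft parameters fixed, we get
\dis{ \label{euler}
\left(\frac{\partial}{\partial\log g_G^2}
+\frac{\partial}{\partial\log y_G^2}\right)m_{h_u}^2(Q)=-L\,\beta_h(Q) .
}
Here $L\equiv\log(M_G/Q)$, and the two derivatives rescale all the gauge and all
the Yukawa couplings at $M_G$, respectively. We also have
$\partial m_{h_u}^2/\partial\log M_G^2=-\beta_h/2$. At $Q=\mst$, \eq{mZ} thus
gives
\dis{ \label{sumrule}
\Delta_{g_G^2}+\Delta_{y_G^2}\approx\frac{2L\beta_h}{m_Z^2} ,\qquad
\Delta_{M_G^2}\approx\frac{\beta_h}{m_Z^2} ,
}
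up to threshold terms without the factor $L$ in the first relation.
The right-hand sides depend only on $L\approx29$ and the low energy spectrum. A
correlation among the soft terms cannot reduce them.

In the minimal mixed mediation with GUT scale messengers, fixed soft terms mean
fixed $g_G^2\Lambda_G$. Case I of Ref.~\cite{Kyae} has $m_{q_3}=3.55\tev$,
$m_{u_3^c}=3.10\tev$, $A_t\approx1\tev$, and $M_2=0.66\tev$. With
$y_t^2\approx0.66$ we find $\beta_h\approx0.58\tev^2$, and so
\dis{ \label{kyae}
\Delta_{g_G^2}+\Delta_{y_G^2}-2\Delta_{\Lambda_G^2}\approx4\times10^3 .
}
At least one of these three measures is about $10^3$ or larger in magnitude.

The scheme known to avoid this large logarithm, and the one closest to ours, is
TeV scale mirage mediation \cite{mirage,CJKO}. There anomaly mediation cancels
the RG evolution of modulus mediation at a low scale, for any values of the
couplings. Its naturalness after the Higgs discovery was studied in
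Refs.~\cite{KO,JP}. It has two limitations. The cancellation fixes the stop
mixing at $x=2$, so that \eq{mh} requires rather heavy stops. Also, the
cancellation occurs at the TeV scale only for special choices of the uplifting
potential or of the dilaton-modulus mixing \cite{PT,CJKO}.

In this letter we remove both limitations in a mixed mediation at the GUT scale.
A second modulus frees the stop mixing, and contributes to $m_{h_u}^2$ only
through a perfect square. A holomorphic constraint fixes the ratio of the loop
and gravity mediated effects, and with it the FP scale. We will call this setup
``locked mixed mediation.''

Let us consider two hidden sector moduli $T$ and $U$, coupled to the MSSM
superfields $\phi_i$ at the GUT scale as
\dis{ \label{lag}
{\cal L}&\supset\int d^4\theta\,Z_i|\phi_i|^2
+\left[\int d^2\theta\,\frac{T}{4}\,{\cal W}^a{\cal W}^a+{\rm h.c.}\right] ,
\\
Z_i&=(T+\bar T)^{p_i}(U+\bar U)^{n_i} ,
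}
in the conformal frame of supergravity. The holomorphic Yukawa couplings are
constants. As in Ref.~\cite{Kyae}, we take the hidden sector vacuum expectation
values as inputs, and we assume that they are real. The moduli supply two {\it
independent} SUSY breaking masses,
\dis{
M\equiv\frac{F_T}{T+\bar T} ,\qquad M'\equiv\frac{F_U}{U+\bar U} .
}
We assign the weights $(p_i,n_i)=(0,n_h)$ to both Higgs doublets and
$(\frac12,n_m)$ to all quarks and leptons, and define $n\equiv n_h+2n_m$. This
assignment is flavor universal and has ${\rm Tr}(Ym^2)=0$. The physical
couplings at the GUT scale are
\dis{ \label{GUTc}
g_G^2=\frac{2}{T+\bar T} ,\qquad
y_G^2\propto\frac{1}{(T+\bar T)(U+\bar U)^n} .
}

Next, we identify the GUT scale with a singlet superfield $S$, which also
carries an $F$-term. Instead of adding one pair of messengers, we assume that
all the superheavy masses of the observable sector, including its cutoff, are
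proportional to $S$. This is the case, for example, on the infrared boundary of
a warped extra dimension with radion $S$ \cite{LS}. Gauge and Yukawa loops then
mediate the SUSY breaking in $F_S$. The induced terms have the form of anomaly
mediation, with $F_S/S$ in place of the gravitino mass. In particular,
$M_a=M+b_ag_G^2\Lambda_G$ at $Q=|S|$, where $b_a=(-3,1,\frac{33}{5})$ for
$a=3,2,1$.

The low energy soft terms follow from the supersymmetric RG solution, once $T$,
$U$, and $S$ are regarded as superfields \cite{super}:
\dis{ \label{soft}
&M_a=-[\log g_a^2]_{\theta^2} ,\qquad A_t=-[\log y_t^2]_{\theta^2} ,
\\
&m_i^2=-[\log Z_i(Q)]_{\theta^2\bar\theta^2} .
}
We work at moderate $\tan\beta$ and keep only the top Yukawa coupling,
$y_t^2\propto1/(Z_{h_u}Z_{q_3}Z_{u_3^c})$. The one-loop equations are
\dis{ \label{RGE}
8\pi^2\frac{dg_a^2}{dt}&=b_ag_a^4 ,
\\
8\pi^2\frac{d\log Z_i}{dt}&=2\sum_aC_a(i)g_a^2-k_iy_t^2 .
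}
Here $C_a(i)$ is the quadratic Casimir invariant, and $k_i=(3,1,2)$ for
$(h_u,q_3,u_3^c)$ and zero otherwise. In terms of
\dis{ \label{zeta}
\zeta\equiv\frac{g_G^2}{16\pi^2}\log\frac{S\bar S}{Q^2} ,
}
their well-known solution \cite{IL} reads
\dis{ \label{sol}
g_a^2&=\frac{g_G^2}{1+b_a\zeta} ,\qquad y_t^2=\frac{y_G^2E(\zeta)}{1+u} ,
\\
Z_i(Q)&=Z_i\,(1+u)^{k_i/6}\prod_a(1+b_a\zeta)^{-2C_a(i)/b_a} ,
}
where, with $c_a=(\frac{16}{3},3,\frac{13}{15})$,
\dis{ \label{Eu}
E(\zeta)=\prod_a(1+b_a\zeta)^{c_a/b_a} ,\quad
u=\frac{6y_G^2}{g_G^2}\int_0^\zeta E\,d\zeta' .
}

Now we define the FP scale as
\dis{ \label{QF}
Q_F\equiv|S|\exp\left(-\frac{F_S}{2MS}\right) ,
}
and set $L=\log(|S|/Q_F)$. Since $F_S/S=2LM$, the superfield
$\log(S\bar S/Q_F^2)$ equals $2L(1+M\theta^2+M\bar\theta^2)$, and so it is
proportional to $T+\bar T$. Hence {\it $\zeta$ has no $\theta$ components at
$Q=Q_F$}. By \eq{GUTc}, $T$ also drops out of $u$, which becomes proportional to
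$\tau^{-n}$ with $\tau\equiv U+\bar U$. Up to a constant, we are left with
\dis{ \label{ZF}
\log Z_i(Q_F)=p_i\log(T+\bar T)+n_i\log\tau+\frac{k_i}{6}\log(1+u) .
}
This is a function of $T$ plus a function of $U$. Therefore no $MM'$ term
appears in the scalar masses.

Let $\rho\equiv u/(1+u)$ at $Q_F$, which is the ratio of $y_t^2$ to its
quasi-fixed point value, and let $D\equiv\tau\partial_\tau$. Then
\dis{
D\log(1+u)=-n\rho ,\qquad D\rho=-n\rho(1-\rho) .
}
The $\theta^2$ and $\theta^2\bar\theta^2$ components of a function of $\tau$ are
obtained by acting with $M'D$ and $M'^2(D^2-D)$. Thus \eq{soft} gives, at $Q_F$,
\dis{ \label{spec}
M_a&=M ,\qquad A_t=M+n(1-\rho)M' ,
\\
m_i^2&=p_iM^2+\left[n_i-\frac{k_i}{6}\,n\rho\,(n+1-n\rho)\right]M'^2 .
}
For $M'=0$ this is the mirage spectrum of Ref.~\cite{mirage}.

For $h_u$, the square bracket in \eq{spec} can be written as
$n_h-\frac18(n+1)^2+\frac18(n+1-2n\rho)^2$. We choose
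\dis{ \label{weight}
n_h=\frac18(n+1)^2 ,
}
and arrive at our main result:
\dis{ \label{main}
m_{h_u}^2(Q_F)&=\frac18\left(n+1-2n\rho\right)^2M'^2\equiv f_0 ,
\\
2\mst^2(Q_F)&=M^2-\frac14(n-1)^2M'^2+f_0 .
}
The first line does not contain the gaugino mass $M$. It has a {\it double} zero
at $\rho_0=(n+1)/2n$, where it is stationary in $M$, $M'$, and all the
couplings at once. Two simple solutions of \eq{weight} are
\dis{
n=3:&\quad (n_h,n_m)=(2,\tfrac12) ,\quad \rho_0=\tfrac23 ,
\\
n=5:&\quad (n_h,n_m)=(\tfrac92,\tfrac14) ,\quad \rho_0=\tfrac35 .
}
As we will see, the top quark mass corresponds to $\rho\approx0.6$. A mismatch
between $\rho$ and $\rho_0$ enters $m_{h_u}^2$ only quadratically. At
$\rho=\rho_0$ the stop mixing is
\dis{ \label{mix}
x=2\,\frac{1+w}{1-w} ,\qquad w\equiv\frac{(n-1)M'}{2M} .
}
For $n=5$, both stop masses squared are positive if $|w|<0.85$. Hence $x$ can be
varied from $0.2$ to beyond the maximal mixing value $6$ without leaving the FP.

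Such a double zero is not available in the scalar-dominated FP scenario. For
$n=3$, the $M'$ terms alone belong to the family of Feng and Sanford \cite{FS},
with their parameter $y$ equal to $\frac12$. This is outside their allowed range
$y\leq\frac13$, because the stops would be tachyonic. In \eq{main} the $M^2$
term lifts the stops and leaves $m_{h_u}^2$ untouched.

It remains to explain why $Q_F$ should be near the stop mass, since \eq{QF}
depends exponentially on $F_S/(MS)$. We introduce a singlet $X$ with the
superpotential
\dis{ \label{WH}
W_H\supset W_0+\frac{X}{\Lambda}\left(M_P^2\,e^{-aT}S-\kappa W_0\right) .
}
Here $M_P$ is the reduced Planck mass, and $W_0=mM_P^2$ with $m$ of the order of
the gravitino mass. The scale $\Lambda$ is of order $10^{16}\gev$, and $\kappa$
is of order unity. As usual for a non-perturbative term, $a/8\pi^2$ is a
rational number. We take $S$ and $X$ to be canonically normalized after they
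absorb the conformal compensator $1+\theta^2F_\Phi$. The $X$ term of \eq{WH}
then becomes
\dis{
m_XX\left[(1-\theta^2B_1)S-(1+\theta^2B_2)S_0\right] ,
}
where $m_X=M_P^2e^{-aT}/\Lambda$, $S_0=\kappa me^{aT}$, $B_1=aF_T-F_\Phi$, and
$B_2=2F_\Phi$. It gives $F_S=-m_XX^*$ and the potential
\dis{
V={}&m_X^2\left(|S-S_0|^2+|X|^2\right)
\\
&+m_X\left[X(B_1S+B_2S_0)+{\rm h.c.}\right] .
}
For $m_X>|B_1|$ it has a unique minimum in $X$ and $S$, at which
\dis{
F_S=B_1S+B_2S_0 ,\qquad S=S_0\,\frac{m_X^2+B_1B_2}{m_X^2-B_1^2} .
}
For the parameters used below, $B_1\approx2\times10^5\gev$ and
$m_X\approx2\times10^8\gev$. To an accuracy of order $10^{-6}$, therefore,
$S=S_0$ and $F_S/S=aF_T+F_\Phi$. Since $aF_T/2M=aT$, the large exponents cancel
in \eq{QF}:
\dis{ \label{lock}
Q_F=\kappa\,m\,e^{-F_\Phi/2M} .
}
In gravity mediation $M$, $M'$, and $F_\Phi$ are at most of order $m$. For
$M\sim m$, {\it the FP thus lies at the superparticle mass scale, whatever that
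scale is}. We have not used the K\"ahler potential of the moduli or the
mechanism that cancels the cosmological constant.

From now on we set $F_\Phi=0$, and comment on it later. Then $L=a/g_G^2$, and
$\zeta(Q_F)=a/8\pi^2$ is a fixed number. The unified coupling can no longer be
varied at fixed $L$. A common rescaling of $g_G^2$ and $y_G^2$ is now the
symmetry (\ref{scaling}) itself, and the large logarithm disappears from
$\Delta_{g_G^2}+\Delta_{y_G^2}$. The double zero removes it from each of the two
measures separately.

These statements hold for any $a$. To reproduce the observed couplings we take
$a/8\pi^2=3/17$ and $g_G^2/4\pi=1/26$. We get $L=28.8$,
$g_{3,2,1}^2(Q_F)=(1.03,0.41,0.22)$, and $|S|\approx8\times10^{15}\gev$ for
$Q_F=2.3\tev$. The ratio of the two mediation effects, whose counterpart was an
input in Ref.~\cite{Kyae}, is now derived: $\Lambda_G/M=L/8\pi^2\approx0.37$.
In \eq{Eu} we have $E=6.88$ and $\int E\,d\zeta'=0.502$, so that
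\dis{
\rho=\frac{6y_t^2}{g_G^2E}\int_0^\zeta E\,d\zeta'\approx0.91\,y_t^2(Q_F) .
}
The top quark mass gives $y_t^2\approx0.66$ at this scale, or $\rho\approx0.60$.

Below the superparticle masses, $m_{h_u}^2$ in \eq{mZ} should be replaced by the
coefficient $f$ of $|h_u|^2$ in the one-loop effective potential \cite{CW}, with
$|\mu|^2$ omitted. The stop, wino, and bino loops give
\dis{ \label{CW}
f=f_0&+\epsilon_t\left[(2\mst^2+A_t^2)\log\frac{\mst^2}{Q_F^2}-2\mst^2\right]
\\
&-\epsilon_gM^2\left[\log\frac{M^2}{Q_F^2}-1\right] ,
}
where $\epsilon_t\equiv3y_t^2/16\pi^2$ and
$\epsilon_g\equiv(3g_2^2+\frac35g_1^2)/16\pi^2$. We have taken $|\mu|\ll M$, and
neglected the hypercharge $D$-term and terms of second order in the stop mass
splitting.

The continuous parameters that enter $m_Z^2=-2(f+|\mu|^2)$ are $Q_F^2$, $M^2$,
$M'^2$, $y_G^2$, $g_G^2$, and $|\mu|^2$. The first one represents $\kappa^2$ and
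$m^2$, and $\mu$ is defined at low energy. Let us evaluate the derivatives at
$Q_F=\mst$. There the first bracket of \eq{CW} varies by $A_t^2\,d\log\mst^2$.
From \eq{sol}, a change of $\log y_G^2$ changes both $\log\rho$ and
$\log y_t^2$ at the rate $1-\rho$. A common rescaling of $g_G^2$ and $y_G^2$
leaves $\rho$ fixed and rescales $\epsilon_{t,g}$. With
$\eta\equiv\epsilon_tx/2$ and $f_{,p}\equiv\partial f/\partial\log p$, we
therefore obtain
\dis{ \label{der}
f_{,Q_F^2}&=-\epsilon_t(2\mst^2+A_t^2)+\epsilon_gM^2 ,
\\
f_{,M^2}&=\eta M^2-\epsilon_gM^2\log(M^2/\mst^2) ,
\\
f_{,M'^2}&=(1+\eta)f_0-\tfrac14\eta(n-1)^2M'^2 ,
\\
f_{,y_G^2}&=(1-\rho)\left[(1+\eta)\rho\,\partial_\rho f_0
-2\epsilon_t\mst^2\right] ,
\\
f_{,g_G^2}&=f-f_0-f_{,y_G^2} .
}
The measures are $\Delta_p=-2f_{,p}/m_Z^2$ and
$\Delta_{\mu^2}=-2|\mu|^2/m_Z^2$. At the double zero, every line of \eq{der} is
suppressed by a loop factor, and none contains $L$.

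\begin{table}[t]
\begin{center}
\begin{tabular}{c|c|ccc}
\hline\hline
 & ~Mirage~ & ~{\bf Case I}~ & ~{\bf Case II}~ & ~{\bf Case III} \\
 & & $n=3$ & $n=5$ & $n=5$ \\ \hline
$M$ [TeV] & $6.1$ & $3.5$ & $3.6$ & $6.55$ \\
$M'$ [TeV] & $0$ & $1.4$ & $0.8$ & $-2.14$ \\
$\mst$ [TeV] & $4.31$ & $2.27$ & $2.28$ & $3.51$ \\
$x$ & $2$ & $5.2$ & $5.2$ & $0.42$ \\
$|\mu|$ [GeV] & $603$ & $268$ & $341$ & $630$ \\ \hline
$\Delta_{Q_F^2}$ & ${\bf 147}$ & ${\bf 87}$ & ${\bf 86}$ & $0$ \\
$\Delta_{M^2}$ & $-58$ & $-74$ & $-77$ & $85$ \\
$\Delta_{M'^2}$ & $0$ & $6$ & $20$ & $12$ \\
$\Delta_{\mu^2}$ & $-87$ & $-17$ & $-28$ & ${\bf -96}$ \\ \hline
$\Delta_{y_G^2}$ & $45$ & $83$ & $13$ & $30$ \\
$\Delta_{g_G^2}$ & $44$ & $-55$ & $16$ & $67$ \\
\hline\hline
\end{tabular}
\end{center}
\caption{Spectra and fine-tuning measures at $Q_F=\mst$, evaluated directly from
Eqs.~(\ref{spec}), (\ref{main}), (\ref{CW}), and (\ref{der}). All columns use
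$y_t^2=0.66$, $3g_2^2+\frac35g_1^2=1.37$, and $\rho=0.60$. The largest measure is
in boldface. The first three columns give the same Higgs boson mass in \eq{mh}.
The first four measures of each column add up to $1$ within rounding, as
dimensional analysis requires.}
\label{tab}
\end{table}

Table~\ref{tab} lists three examples, together with the mirage limit $M'=0$. In
Cases I and II all the measures are below $90$, with a gluino twice as heavy as
that of Ref.~\cite{Kyae}. This is more than ten times smaller than the lower
bound that follows from \eq{kyae}. A precise value of $\rho$ is not needed. In
Case II, $|\Delta_{y_G^2}|$ and $|\Delta_{g_G^2}|$ stay below $60$ for
$0.56\leq\rho\leq0.64$. A nonzero $F_\Phi$ in \eq{lock} adds
$(F_\Phi/2M)\Delta_{Q_F^2}$ to $\Delta_{M^2}$ and gives the opposite amount to
$\Delta_{F_\Phi^2}$, up to terms of relative order $1/L$. To this accuracy, the
largest measure is unchanged for $0\leq F_\Phi\leq2M$.

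The largest measure in Cases I and II is $\Delta_{Q_F^2}\approx\beta_h/m_Z^2$.
It is the one-loop sensitivity in the second relation of \eq{sumrule}, which no
FP can remove. At a fixed value of \eq{mh}, the stop contribution to $\beta_h$ is
proportional to
\dis{
(2+x)\exp\left(\frac{x^2}{12}-x\right) .
}
Its minimum for $x\geq0$ is at $x=2+\sqrt{10}\approx5.2$, the ``almost maximal''
mixing of Ref.~\cite{Wymant}. Cases I and II reach this minimum, whereas the
value at $x=2$ is twice as large. With the gaugino terms included, both the
largest measure and the gluino mass are smaller than in the mirage limit by a
factor of $1.7$.

The overall scale needed for the $125\gev$ Higgs boson is less certain than
this ratio. For the mirage spectrum, Ref.~\cite{JP} finds $M=2.8$-$4\tev$, and
Ref.~\cite{KO} finds $M\gtrsim6\tev$. They quote measures of $70$-$80$ and of
about $250$ or more, respectively, without varying the dimensionless couplings.
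We have used $M=6.1\tev$ as the reference point and treated all the columns in
the same way. All the measures scale as the square of the overall mass, so the
factor $1.7$ does not depend on this choice.

Case III has $3.5\tev$ stops with small mixing, as in Ref.~\cite{Kyae}, and
again all the measures are below $100$. It evades \eq{sumrule} in a second way.
At $\rho=\rho_0$, Eqs.~(\ref{slope}) and (\ref{spec}) give
\dis{
\beta_h(Q_F)=2M^2\left[2\epsilon_t(1+w)-\epsilon_g\right] ,
}
which vanishes for $w\approx-0.65$. Near the FP,
$m_{h_u}^2(Q)=f_0+\beta_h\log(Q/Q_F)+\cdots$, and each term is then of second
order in the deviations from this point. The RG solution is therefore stationary
in $F_S/S$ as well, even without \eq{WH}.

In Case II the three gauginos are degenerate at $3.6\tev$. The sfermions of the
first two generations are near $2.6\tev$, and the heavy Higgs bosons are near
$1.7\tev$. The lightest superparticle is an almost pure Higgsino of a few hundred
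GeV. Our results do not depend on the weights of the first two generations, as
long as they are common within each generation. They can be raised if squark
searches require it.

Let us state the limits of the analysis. Eq.~(\ref{main}) is exact for the
one-loop equations (\ref{RGE}). In the variables $\zeta$ and $y_G^2/g_G^2$, each
further loop carries a factor $g_G^2/16\pi^2$. Two-loop running and GUT scale
thresholds thus correct $f$ by terms of order $M^2/16\pi^2$, and do not restore
the factor $L$. We have not computed them, nor the effects of the bottom Yukawa
coupling and of $m_{h_d}^2/\tan^2\beta$. They can be comparable to the loop
terms of \eq{CW}. They would then shift the entries of Table~\ref{tab}
appreciably, except for $\Delta_{Q_F^2}$, which is fixed by the spectrum.

As in any FP model, the discrete data in \eq{lag} are assumed, and we have not
derived them from a compactification. We have not specified the potential of the
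moduli either. It must give $T$ a mass of order $2L|F_S|/M_P\sim10M$ or more, to
withstand the term $-|F_S|^2$ left in $V$ at its minimum. As in TeV scale mirage
mediation, the squark masses squared turn negative at high scales, so the
electroweak vacuum may be only metastable.

In conclusion, we have constructed a mixed mediation in which $m_{h_u}^2$ at the
FP is independent of the gaugino mass and has a double zero in the top Yukawa
coupling, with the stop mixing left free. The FP is tied to the gravitino mass by
the superpotential. As a result, the large RG logarithm is absent from all the
fine-tuning measures, and the remaining stop contribution can be brought to its
minimum for a given Higgs boson mass. At one loop the largest measure is below
$90$ for a $3.6\tev$ gluino. The corresponding values are about $150$ in TeV
scale mirage mediation and $10^3$ or more in the minimal mixed mediation.

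\end{document}
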